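\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title[Recursive predictives]{A short proof of conditional identity in distribution for recursive predictives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X_n)$ be a random sequence whose predictive distributions obey the rule $\sigma_{n+1}=q_n\sigma_n+(1-q_n)\,\alpha_n(X_{n+1})$, where $\alpha_n$ is a kernel and the weight $q_n$ depends on $X_1,\ldots,X_n$. Berti, Dreassi, Leisen, Pratelli and Rigo found two conditions on the kernels which make $(X_n)$ conditionally identically distributed. We prove their theorem by a single induction, using only elementary properties of conditional expectation. The argument works on any measurable space, and shows that the two conditions are also necessary when $q_n<1$. It also leads to a short proof of their result on the limit of $\sigma_n$, under weaker assumptions.
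\end{abstract}

\subjclass[2020]{60G25, 60G09, 62F15}
\keywords{Conditional identity in distribution, Kernel, Martingale, Predictive distribution}

\maketitle

\section{Introduction}

A forecaster observes $X_1,X_2,\ldots$ one at a time, and after each observation she announces a probability distribution for the next one. This note is about a simple way of revising such announcements.

Let $(S,\mathcal{B})$ be a measurable space and $X_1,X_2,\ldots$ the coordinate maps on $S^\infty$. The announcements form a {\em strategy} $\sigma=(\sigma_0,\sigma_1,\ldots)$, where $\sigma_n(x)$ is a probability measure on $\mathcal{B}$ depending measurably on $x\in S^n$. By the Ionescu-Tulcea theorem, exactly one probability $P_\sigma$ on $\mathcal{B}^\infty$ gives $X_1$ the law $\sigma_0$ and gives $X_{n+1}$ the conditional law $\sigma_n(X_1,\ldots,X_n)$, given the past, for each $n\ge 1$.

\subsection{Motivations}
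Let $\F_n$ be the $\sigma$-field generated by $X_1,\ldots,X_n$, with $\F_0$ trivial. The sequence $(X_n)$, or its law $P_\sigma$, is {\em conditionally identically distributed} (c.i.d.) if
\begin{gather*}
P_\sigma(X_k\in A\mid\F_n)=P_\sigma(X_{n+1}\in A\mid\F_n)\quad\text{a.s., for all }k>n\ge 0\text{ and }A\in\mathcal{B}.
\end{gather*}
This weakening of exchangeability goes back to \cite{K} and \cite{BPR2004}. It is the usual coherence requirement when predictives are chosen without a prior; see \cite{SURVEY} and \cite{FHW}.

A {\em kernel} is a family $\alpha=\{\alpha(y):y\in S\}$ of probability measures on $\mathcal{B}$ depending measurably on $y$. Given a probability $\nu$, kernels $\alpha_n$ and measurable weights $q_n:S^n\to[0,1]$, with $q_0$ a constant, consider the strategy
\begin{gather}\label{rule}
\sigma_0=\nu,\qquad\sigma_{n+1}(x,y)=q_n(x)\,\sigma_n(x)+(1-q_n(x))\,\alpha_n(y),
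\end{gather}
where $n\ge 0$, $x\in S^n$ and $y\in S$. Dirichlet sequences and exponential smoothing arise when $\alpha_n(y)$ is the point mass $\delta_y$. The case of a kernel not depending on $n$ was studied in \cite{BDPR}. For varying kernels, Berti, Dreassi, Leisen, Pratelli and Rigo \cite[Th.~2]{MAIN} proved that $P_\sigma$ is c.i.d. if, in terms of composition of kernels,
\begin{gather*}
\nu\alpha_0=\nu\qquad\text{and}\qquad\alpha_n\alpha_{n+1}=\alpha_n\quad\nu\text{-a.s. for all }n\ge 0.
\end{gather*}
(Throughout, statements and proofs from \cite{MAIN} are those of its arXiv version.)

Their proof, the only one we know at this level of generality, needs five preparatory steps:
\begin{itemize}
\item solving the recursion \eqref{rule} explicitly;
\item showing by induction that $\nu\alpha_n=\nu$ for all $n$;
\item choosing one exceptional set for all events, $S$ being standard Borel;
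\item constructing recursively a set $C$ with $\nu(C)=1$ which is absorbing for every $\alpha_n$;
\item showing by a further induction that $\alpha_j\alpha_n=\alpha_j$ on $C$ for all $j<n$.
\end{itemize}
These steps give $\sigma_n\alpha_n=\sigma_n$, and the criterion of \cite[Th.~3.1]{BPR2012} then applies.

\subsection{Our contribution}
All five steps can be omitted. The idea is to take the invariance $\sigma_n\alpha_n=\sigma_n$, which comes last in \cite{MAIN}, as the induction hypothesis, together with the fact that $X_{n+1}$ has law $\nu$. The integral of a function with respect to $\sigma_{n+1}$ then takes the form
\begin{gather*}
q_n\,E(Y\mid\F_n)+(1-q_n)\,Y
\end{gather*}
for a single random variable $Y$. This expression has the same conditional mean as $Y$, and it vanishes a.s. if $Y$ does. The first property gives the martingale condition for c.i.d. sequences, and the second carries the invariance from $n$ to $n+1$.

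The proof is in Section \ref{convex} (Theorem \ref{main}), followed by a converse (Theorem \ref{converse}). In Section \ref{asym}, the same formula is used to simplify and strengthen \cite[Th.~15]{MAIN}, on the limit of $\sigma_n$.

\section{Preliminaries}

Let $M$ be the space of bounded measurable functions $f:S\to\mathbb{R}$. For a probability $\lambda$, a kernel $\alpha$ and $f\in M$, write
\begin{gather*}
\lambda(f)=\int f\,d\lambda\qquad\text{and}\qquad(\alpha f)(y)=\int f(z)\,\alpha(y)(dz).
\end{gather*}
Thus $\alpha f\in M$. Expectations, laws and ``a.s.'' refer to $P_\sigma$ unless $\nu$ is mentioned, and $X\sim\nu$ means that $X$ has law $\nu$.

We abbreviate $\sigma_n(X_1,\ldots,X_n)$ and $q_n(X_1,\ldots,X_n)$ to $\sigma_n$ and $q_n$. For $f\in M$, the definition of $P_\sigma$ and the rule \eqref{rule} read
\begin{gather}
E\bigl\{f(X_{n+1})\mid\F_n\bigr\}=\sigma_n(f)\quad\text{a.s.},\label{pred}
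\\\sigma_{n+1}(f)=q_n\,\sigma_n(f)+(1-q_n)\,(\alpha_nf)(X_{n+1}).\label{rec}
\end{gather}
No assumption on $(S,\mathcal{B})$ is made until Section \ref{asym}.

\section{Convex combinations of kernels}\label{convex}

In this section and the next, $\sigma$ is the strategy \eqref{rule}.

\begin{thm}[{\cite[Th.~2]{MAIN}}]\label{main}
Suppose that, for every $n\ge 0$ and $A\in\mathcal{B}$,
\begin{equation}\label{hyp}
\begin{gathered}
\int\alpha_0(z)(A)\,\nu(dz)=\nu(A)\qquad\text{and}
\\\int\alpha_{n+1}(z)(A)\,\alpha_n(y)(dz)=\alpha_n(y)(A)\quad\text{for }\nu\text{-almost all }y,
\end{gathered}
\end{equation}
where the exceptional set may depend on $n$ and $A$. Then $P_\sigma$ is c.i.d.
\end{thm}

\begin{proof}
Each $g\in M$ is the uniform limit of a sequence of simple functions, so \eqref{hyp} amounts to
\begin{gather}\label{hypf}
\nu(\alpha_0g)=\nu(g)\quad\text{and}\quad\alpha_n(\alpha_{n+1}g-g)=0\ \ \nu\text{-a.s.}\qquad(n\ge 0,\ g\in M).
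\end{gather}
We show by induction on $n$ that
\begin{gather}\label{ind}
X_{n+1}\sim\nu\qquad\text{and}\qquad\sigma_n(\alpha_nf)=\sigma_n(f)\ \text{ a.s. for each }f\in M.
\end{gather}
For $n=0$, this follows from $\sigma_0=\nu$ and \eqref{hypf}. Assume \eqref{ind} for some $n$, take $f\in M$, and put $Y=(\alpha_nf)(X_{n+1})$. Then $E(Y\mid\F_n)=\sigma_n(\alpha_nf)=\sigma_n(f)$ a.s., and \eqref{rec} becomes
\begin{gather}\label{key}
\sigma_{n+1}(f)=q_n\,E(Y\mid\F_n)+(1-q_n)\,Y\quad\text{a.s.}
\end{gather}

First, condition \eqref{key} on $\F_n$. As $q_n$ is $\F_n$-measurable,
\begin{gather}\label{mart}
E\bigl\{\sigma_{n+1}(f)\mid\F_n\bigr\}=E(Y\mid\F_n)=\sigma_n(f)\quad\text{a.s.}
\end{gather}
Taking expectations gives $Ef(X_{n+2})=Ef(X_{n+1})$, so that $X_{n+2}\sim\nu$.

Second, apply \eqref{key} to $f=\alpha_{n+1}g-g$, where $g\in M$. By \eqref{hypf} and $X_{n+1}\sim\nu$, we have $Y=0$ a.s. Hence $\sigma_{n+1}(\alpha_{n+1}g-g)=0$ a.s., which completes the induction.

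Thus \eqref{mart} holds for every $n$. By \eqref{pred} and the tower property, for $k>n$ and $f\in M$,
\[
E\bigl\{f(X_k)\mid\F_n\bigr\}=E\bigl\{\sigma_{k-1}(f)\mid\F_n\bigr\}=\sigma_n(f)=E\bigl\{f(X_{n+1})\mid\F_n\bigr\}\quad\text{a.s.}\qedhere
\]
\end{proof}

The principal source of kernels satisfying \eqref{hyp} is conditioning.

\begin{cor}[{\cite[Cor.~3]{MAIN}}]\label{filtr}
Let $(\mathcal{G}_n)$ be a filtration on $(S,\mathcal{B})$ such that $\alpha_n1_A=E_\nu(1_A\mid\mathcal{G}_n)$, $\nu$-a.s., for all $n\ge 0$ and $A\in\mathcal{B}$. Then \eqref{hyp} holds, and $P_\sigma$ is c.i.d.
\end{cor}

\begin{proof}
Here $\alpha_ng=E_\nu(g\mid\mathcal{G}_n)$, $\nu$-a.s., for each $g\in M$. So \eqref{hypf} is the tower property under $\nu$.
\end{proof}

\begin{ex}\label{part}\textbf{(Nested partitions; \cite[Ex.~13]{BDPR}, \cite[Ex.~4]{MAIN}).}
Let $\mathcal{H}_0,\mathcal{H}_1,\ldots$ be countable measurable partitions of $S$, each refining the previous one, whose cells have positive $\nu$-measure. Put $\alpha_n(y)=\nu(\cdot\mid H)$ when $y\in H\in\mathcal{H}_n$. Corollary \ref{filtr} applies with $\mathcal{G}_n$ generated by $\mathcal{H}_n$.
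\end{ex}

\begin{ex}\textbf{(Kernels not obtained by conditioning).}
If $S$ is standard Borel and $\alpha_n$ does not depend on $n$, condition \eqref{hyp} forces the kernel to be a conditional distribution for $\nu$; see \cite[Cor.~2.7]{CSS}. This fails for varying kernels. Take $\nu$ uniform on $\{0,1\}$, $\alpha_0(y)=\delta_{1-y}$, and $\alpha_n(y)=\delta_y$ for $n\ge 1$. Then \eqref{hyp} holds although $\alpha_0\alpha_0\ne\alpha_0$. So Theorem \ref{main} is strictly more general than Corollary \ref{filtr}.
\end{ex}

If $q_n=1$ for all $n$, the $X_n$ are i.i.d. whatever the kernels. When each observation receives positive weight, on the other hand, the proof of Theorem \ref{main} can be reversed.

\begin{thm}\label{converse}
If $P_\sigma$ is c.i.d. and $q_n<1$ a.s. for every $n\ge 0$, then \eqref{hyp} holds.
\end{thm}

\begin{proof}
The c.i.d. property gives $X_{n+1}\sim\nu$ and
\begin{gather*}
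E\bigl\{\sigma_{n+1}(f)\mid\F_n\bigr\}=E\bigl\{f(X_{n+2})\mid\F_n\bigr\}=\sigma_n(f)\quad\text{a.s.}
\end{gather*}
Conditioning \eqref{rec} on $\F_n$, we get $(1-q_n)\,\sigma_n(\alpha_nf-f)=0$ a.s. So \eqref{ind}, and therefore \eqref{key} and \eqref{mart}, hold for all $n$. The case $n=0$ of \eqref{ind} is the first half of \eqref{hypf}.

Now let $f=\alpha_{n+1}g-g$ and $Y=(\alpha_nf)(X_{n+1})$. By \eqref{ind} at time $n+1$, we have $\sigma_{n+1}(f)=0$ a.s. Then $E(Y\mid\F_n)=0$ a.s. by \eqref{mart}, and $Y=0$ a.s. by \eqref{key}. As $X_{n+1}\sim\nu$, this is the second half of \eqref{hypf}.
\end{proof}

For a fixed kernel and the weights $q_n=(n+c)/(n+1+c)$, with $c>0$, Theorem \ref{converse} is already contained in the theory of measure-valued P\'olya sequences; see \cite[Sect.~4.3]{CSS} together with \cite{SS}.

\section{Asymptotics}\label{asym}

Now let $S$ be a Borel subset of a Polish space, with distance $d$ and Borel $\sigma$-field $\mathcal{B}$. We use one known fact, which serves to define the limit. If $P_\sigma$ is c.i.d., there is a random probability measure $\mu$ such that, a.s., both $\sigma_n$ and $n^{-1}\sum_{i=1}^n\delta_{X_i}$ converge weakly to $\mu$; see \cite{BPR2004}.

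Write $\norm{\lambda-\lambda'}=\sup_{A\in\mathcal{B}}\abs{\lambda(A)-\lambda'(A)}$ for the total variation distance. In Example \ref{part}, let $\varepsilon_n$ be the supremum of the diameters of the cells of $\mathcal{H}_n$.

\begin{thm}\label{limit}
For arbitrary kernels, $\sigma_n$ converges in total variation at every point of $S^\infty$ where $\sum_n(1-q_n)<\infty$. For the kernels of Example \ref{part}:
\begin{itemize}
\item[(a)] $\norm{\sigma_n-\mu}\to 0$ and $\mu\ll\nu$, a.s. on the event $\{\sum_n(1-q_n)<\infty\}$;
\item[(b)] if $\varepsilon_n\to 0$, then $\mu$ is a point mass a.s. on the event $\{\sum_n(1-q_n)^2=\infty\}$.
\end{itemize}
\end{thm}

\begin{proof}
By \eqref{rule}, $\norm{\sigma_{n+1}-\sigma_n}\le 1-q_n$ everywhere. The first assertion follows from completeness of the total variation distance. In Example \ref{part}, every $\sigma_n$ vanishes on the $\nu$-null sets, hence so does a total variation limit. Such a limit is also a weak limit, so it equals $\mu$ a.s. This proves (a).

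For (b), let $f:S\to[0,1]$ be 1-Lipschitz and put $Y_n=(\alpha_nf)(X_{n+1})$. By \eqref{key} and \eqref{mart}, $\sigma_n(f)$ is a $[0,1]$-valued martingale with increments $(1-q_n)\{Y_n-E(Y_n\mid\F_n)\}$. The conditional variance of $Y_n$ given $\F_n$ is
\begin{gather*}
V_n=\sigma_n\bigl((\alpha_nf)^2\bigr)-\sigma_n(f)^2.
\end{gather*}
Martingale increments being orthogonal,
\begin{gather*}
E\Bigl\{\sum_n(1-q_n)^2\,V_n\Bigr\}=\lim_nE\bigl\{(\sigma_n(f)-\nu(f))^2\bigr\}\le 1,
\end{gather*}
so the series on the left converges a.s. Moreover, $\abs{\alpha_nf-f}\le\varepsilon_n$ on $S$, whence
\begin{gather*}
V_n\longrightarrow\mu(f^2)-\mu(f)^2\quad\text{a.s.}
\end{gather*}
This limit must be $0$ a.s. on $D=\{\sum_n(1-q_n)^2=\infty\}$.

Apply this to $f_j=\min\{1,d(\cdot,s_j)\}$, where $(s_j)$ is a dense sequence in $S$. Almost surely on $D$, all the $f_j$ are constant on a set of $\mu$-measure one. Since the $f_j$ separate points, that set is a singleton.
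\end{proof}

Theorem \ref{limit} contains \cite[Th.~15]{MAIN}. There, absolute continuity is deduced from \cite[Th.~1]{BPR2013}. Degeneracy is obtained by assuming $a\le q_n\le 1-c_n$ a.s., for constants $a>0$ and $c_n\ge 0$ with $\sum_nc_n^2=\infty$, and its proof is sketched with reference to \cite[Th.~3]{BDPRBIS}. The use of second moments comes from that sketch. Identifying the limit of $V_n$ is what allows us to dispense with the subsequences used there, and with $a$ and $c_n$.

\section{Some final remarks}

\begin{itemize}
\item One of the topics proposed in \cite[Sect.~6]{MAIN} is to replace $(\F_n)$ with a larger filtration. The proof of Theorem \ref{main} allows this without change. It requires only that $\sigma_0=\nu$, that $X_n$ and $q_n$ are $\F_n$-measurable, and that \eqref{pred}, \eqref{rec} and \eqref{hyp} hold.

\medskip

\item A second family of c.i.d. strategies, not of the form \eqref{rule}, appears in \cite[Th.~10]{MAIN}. Fix $\gamma\in(0,2]$ and $0=u_0<u_1<\ldots<u$, and let $\mathcal{S}(a,b)$ be the law on $\mathbb{R}$ with characteristic function $\exp(iat-b\abs{t}^\gamma/2)$. The strategy is $\sigma_n=\mathcal{S}(m_n,u-u_n)$, where $m_0=0$,
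\begin{gather*}
m_{n+1}=m_n+(u_{n+1}-u_n)^{1/\gamma}Z_{n+1},\qquad Z_{n+1}=\frac{X_{n+1}-m_n}{(u-u_n)^{1/\gamma}}.
\end{gather*}
By construction, $Z_{n+1}$ has law $\mathcal{S}(0,1)$ and is independent of $\F_n$. For $k>n$,
\begin{gather*}
X_k=m_n+\sum_{i=n+1}^{k-1}(u_i-u_{i-1})^{1/\gamma}Z_i+(u-u_{k-1})^{1/\gamma}Z_k.
\end{gather*}
The $\gamma$-th powers of the coefficients of the $Z_i$ add up to $u-u_n$. So $X_k$ has conditional law $\sigma_n$ given $\F_n$, and $P_\sigma$ is c.i.d. This representation is due to \cite[Ex.~12]{MAIN}. We only observe that it makes a separate proof of \cite[Th.~10]{MAIN} unnecessary.

\medskip

\item Theorem \ref{limit} gives no information when $\sum_n(1-q_n)$ diverges and $\sum_n(1-q_n)^2$ converges. In particular, it does not settle the question raised in \cite{MAIN} about $\mu$ for the weights $q_n=(n+c)/(n+1+c)$.
\end{itemize}

\end{document}
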